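\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{mcor}{Corollary}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{FRems}{Final Remarks}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\wstar}{weak$^\ast$}
\DeclareMathOperator{\rad}{rad}


\begin{document}
\title{The bidual of a Beurling algebra is never semisimple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
For every infinite locally compact group $G$ and every weight $\omega$ on $G$,
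the second dual of $L^1(G,\omega)$ has non-zero radical under either Arens
product. If $G$ is discrete, the radical has the same dimension
$2^{2^{\abs G}}$ as the whole algebra. The main tool is a weighted form of the
factorization by separated translates that Losert, Neufang, Pachl and
Stepr\={a}ns used for measure algebras. Separated translates also show that the
two Arens products on $\ell^1(\mathbb F_2)^{**}$ have different radicals, and
that the radical of $\ell^1(\Z)^{**}$ contains non-nilpotent elements.
\end{abstract}
\maketitle

\section{Introduction}

Each of the two Arens products turns the second dual of a Banach algebra into a
Banach algebra, and one of the oldest questions about this algebra concerns its
Jacobson radical. The second dual of a C$^*$-algebra is semisimple. Convolution
algebras behave differently. Civin and Yood \cite{CY} proved in 1961 that
$L^1(G)^{**}$ has non-zero radical for every infinite abelian group $G$, and
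Granirer \cite{Gr} showed in 1973 that the radical is not even separable when
$G$ is non-discrete, or infinite and amenable. For discrete groups these radical
elements are differences of invariant means. White \cite{W1} added the discrete
groups with an infinite amenable complemented normal subgroup.

Much less has been known for the Beurling algebras $L^1(G,\omega)$. Dales and Lau
obtained radical elements from weighted invariant means, under additional
hypotheses \cite[Thm.\,8.27]{DL}. They asked whether a suitable weight could make
the second dual semisimple, already for $G=\Z$
\cite[Ch.\,14, Question~6]{DL}, and they recorded a candidate for such a weight.
White \cite{W1} proved that no weight on $\Z$ has this property. His proof
divides the weight by an exponential and then averages over intervals, so it is
tied to the integers. To our knowledge, the problem has remained open for general
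discrete groups and weights.

Two further questions from \cite{DL} are whether the radical has square zero, and
whether it is the same for both Arens products. White gave counterexamples to
both. In \cite{W1} he found radical elements of non-zero square for the group
$\Z^2$, and non-nilpotent ones for $\bigoplus_1^\infty\Z$ and for a specially
chosen weight on $\Z$. In \cite{W2} he found a Beurling algebra on the free group
of rank three for which the two radicals differ.

In this paper, we settle the semisimplicity problem for all groups and all
weights. We also show that White's two phenomena occur without any weight: the
first for every infinite abelian group, including $\Z$, and the second for every
finitely generated group that is not virtually nilpotent.

\section{Main Result and some basics}\label{sec:basics}

Scalars are complex, and $\N=\{1,2,\dots\}$. Let $A$ be a Banach algebra with
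product $*$, and put $B=A^{**}$. For $a,b\in A$, $f\in A^*$ and $m,n\in B$ define
\[
\langle f\cdot a,b\rangle=\langle f,a*b\rangle,\qquad
\langle n\odot f,a\rangle=\langle n,f\cdot a\rangle,\qquad
\langle mn,f\rangle=\langle m,n\odot f\rangle .
\]
Thus juxtaposition denotes the first Arens product. We use it unless the second
product $\Diamond$ is named. One has $(mn)\odot f=m\odot(n\odot f)$. The following
maps are \wstar\ continuous (see \cite[Sec.\,2.6]{Da}):
\begin{equation}\label{eq:cont}
m\mapsto mn\ \ (n\in B),\qquad n\mapsto an\ \ (a\in A),\qquad
n\mapsto n\odot f\ \ (f\in A^*).
\end{equation}
The Jacobson radical $\rad B$ is a norm closed ideal. It consists of
quasinilpotent elements and contains every ideal with square zero.

A \emph{weight} on a locally compact group $G$ is a continuous function
$\omega\colon G\to(0,\infty)$ with $\omega(st)\le\omega(s)\omega(t)$. The algebra
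$M(G,\omega)$ consists of the Radon measures $\mu$ with
$\norm\mu=\int\omega\,d\abs\mu<\infty$, under convolution. The \emph{Beurling
algebra} $L^1(G,\omega)$ is its closed ideal of absolutely continuous measures.

\begin{mthm}
Let $G$ be an infinite locally compact group and $\omega$ a weight on $G$. Then
$L^1(G,\omega)^{**}$ has a non-zero ideal with square zero. If $G$ is discrete,
the radical of $L^1(G,\omega)^{**}$ contains an isometric copy of
$\ell^1(2^{2^{\abs G}})$.
\end{mthm}

For discrete $G$ the whole second dual has cardinality $2^{2^{\abs G}}$, so the
radical has the largest possible dimension.

\begin{mcor}
Let $A$ be $L^1(G,\omega)$ or $M(G,\omega)$, and give $A^{**}$ either Arens
product. Then $A^{**}$ is semisimple if and only if $G$ is finite.
\end{mcor}

\begin{proof}
For finite $G$ this is Maschke's theorem. Let $G$ be infinite. Since
$L^1(G,\omega)^{**}$ is an ideal of $M(G,\omega)^{**}$, its radical lies in the
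radical of the latter. The algebra $(A^{**},\Diamond)$ is the opposite of
$(A^{\mathrm{op}})^{**}$ with the first product, and $A^{\mathrm{op}}$ is the
corresponding algebra of the opposite group.
\end{proof}

Except in Section~\ref{sec:nondiscrete}, $G$ is an infinite discrete group with
identity $e$, and
\[
\kappa=\abs G,\qquad A=\ell^1(G,\omega),\qquad B=A^{**}.
\]
The point mass $\delta_e$ is the identity of $B$. We call $r\in B$ an
\emph{absolute zero divisor} if $rBr=\{0\}$. The ideal generated by such an $r$
has square zero, so $r\in\rad B$.

The dual $A^*$ consists of the functions $f$ on $G$ with
$\norm f=\sup\,\abs f/\omega<\infty$, and
\[
(n\odot f)(s)=\langle n,f(s\,\cdot\,)\rangle,\qquad\text{in particular}\quad
(n\odot f)(e)=\langle n,f\rangle .
\]
Let $B_+$ be the cone of positive functionals on $A^*$. It is closed under
multiplication. As $f\mapsto f/\omega$ identifies $A^*$ with $\ell^\infty(G)$, the
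cone $B_+$ spans $B$ and is the \wstar\ closure of the finitely supported
non-negative functions in $A$. Moreover,
\begin{equation}\label{eq:pos}
\norm x=\langle x,\omega\rangle\quad\text{and}\quad
\abs{x\odot g}\le x\odot\omega\qquad\text{for }x\in B_+,\ \norm g\le1 .
\end{equation}

\begin{definition}
A subset of $G$ is \emph{small} if its cardinality is less than $\kappa$. A
functional $m\in B$ is \emph{uniform} if $\langle m,f\rangle=0$ for every
$f\in A^*$ with small support. The space of uniform functionals is denoted by $U$,
and $U_+=U\cap B_+$.
\end{definition}

Finite unions and finite products of small sets are small. An ultrafilter $p$ on
$G$ that contains no small set gives the non-zero element
$f\mapsto\lim_{s\to p}f(s)/\omega(s)$ of $U_+$.

The key idea comes from the proof of the Ghahramani--Lau conjecture by Losert,
Neufang, Pachl and Stepr\={a}ns \cite[Sec.\,4]{LNPS}, which builds on
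Neufang's factorization method \cite{Ne}. One moves finite sets into mutually
disjoint positions by transfinite induction, and prescribes a single function $h$
on all the translates at once. Then $m\odot h$ can be made to equal any given
function. For a general weight the limits of normalized point masses may act as
zero, so this cannot be copied directly. In Section~\ref{sec:factorization} we
separate finite approximations of a \emph{given} $x\in U_+$. We then recover all
functions dominated by $x\odot\omega$ (Theorem~\ref{th:factorization}).

The right choice of $x$ is made in Section~\ref{sec:cones}. A minimal invariant
cone either consists of absolute zero divisors or contains an idempotent $u$ with
$uBu=\C u$. For $\omega=\one$ the augmentation character then yields radical
elements at once (Corollary~\ref{cor:unweighted}). For a general weight the norm
is not multiplicative on $B_+$, and no such character is at hand. We must rule out
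that $u$ is a minimal idempotent of a semisimple algebra. This is done in
Section~\ref{sec:discrete}, by applying the factorization to $x=u$. The
non-discrete case, which is much easier, occupies Section~\ref{sec:nondiscrete}.
Sections~\ref{sec:two} and~\ref{sec:nonnil} contain the two results on unweighted
groups.

\section{Cones and Minimal idempotents}\label{sec:cones}

In a compact convex semigroup $K$, a minimal idempotent $u$ satisfies
$uKu=\{u\}$; see Marrakchi \cite[Thm.\,2.6]{Ma}. The first lemma is a version of
this for cones, where fixed points are replaced by eigenvectors.

\begin{lemma}\label{lem:cone}
Let $L$ be a \wstar\ closed left ideal of $B$ with $L\cap B_+\ne\{0\}$. Then
$L\cap B_+$ contains either a non-zero absolute zero divisor, or a non-zero
idempotent $u$ with $uBu=\C u$.
\end{lemma}

\begin{proof}
Consider the non-zero \wstar\ closed convex cones $C\subseteq L\cap B_+$ such that
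$\delta_sC\subseteq C$ for all $s\in G$. The cone $L\cap B_+$ is one of them. By
\eqref{eq:pos}, the base $C^1=\{y\in C:\langle y,\omega\rangle=1\}$ of such a cone
is non-empty, convex and \wstar\ compact. So Zorn's lemma provides a minimal one,
which we call $C$. By \eqref{eq:cont} we have $B_+C\subseteq C$.

Fix $x\in C$. We claim that $yx=\lambda y$ for some $y\in C^1$ and some
$\lambda\ge0$. This is clear if $yx=0$ for some $y\in C^1$. Otherwise
$y\mapsto yx/\langle yx,\omega\rangle$ is a \wstar\ continuous self-map of $C^1$,
and the Schauder--Tychonoff theorem gives a fixed point. Now
$\{y\in C:yx=\lambda y\}$ is a non-zero \wstar\ closed convex cone that is
invariant under left multiplication by each $\delta_s$. By minimality it equals
$C$. We have thus found numbers $\lambda(x)\ge0$ with
\[
yx=\lambda(x)\,y\qquad\text{for all }x,y\in C .
\]
In particular $xbx=\lambda(bx)\,x$ for $x\in C$ and $b\in B_+$. Recall that $B_+$
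spans $B$. If $\lambda$ vanishes on $C$, then every $x\in C$ is an absolute zero
divisor. If $\lambda(x)>0$ for some $x\in C$, then $u=x/\lambda(x)$ is a non-zero
idempotent with $uBu=\C u$.
\end{proof}

\begin{corollary}\label{cor:unweighted}
If $\omega=\one$, there is $u\in B_+$ with $\langle u,\one\rangle=1$ such that
$ub$ is an absolute zero divisor whenever $\langle b,\one\rangle=0$.
\end{corollary}

\begin{proof}
The functional $b\mapsto\langle b,\one\rangle$ is multiplicative and agrees with
the norm on $B_+$. So the first alternative of Lemma~\ref{lem:cone}, applied to
$L=B$, cannot occur. The idempotent $u$ then satisfies $\langle u,\one\rangle=1$
and $ubu=\langle b,\one\rangle u$ for all $b\in B$. Hence
$(ub)c(ub)=\langle b,\one\rangle\langle c,\one\rangle\,ub$ for all $b,c\in B$.
\end{proof}

For $u\in B$ let $J_u$ be the \wstar\ closure of the linear span of $BuB$.

\begin{lemma}\label{lem:annihilate}
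Suppose that $y\in J_u$ is non-zero and $yBu=\{0\}$. Then $By$ contains a non-zero
absolute zero divisor.
\end{lemma}

\begin{proof}
If $r=uby$ is non-zero for some $b\in B$, then $rBr=ub(yBu)by=\{0\}$. Otherwise
$uBy=\{0\}$. Then, for each $b\in B$, the \wstar\ continuous map $z\mapsto zby$
vanishes on $BuB$ and hence on $J_u$. Taking $z=y$ gives $yBy=\{0\}$.
\end{proof}

\section{Factorization for uniform functionals}\label{sec:factorization}

Throughout this section we fix $x\in U_+$ with $x\ne0$, and put
$\sigma=x\odot\omega$. For a finitely supported $\mu\in A$ we have
$(\mu\odot f)(s)=\sum_t\mu(t)f(st)$.

\begin{lemma}\label{lem:separate}
Let $F\subseteq G$ be finite with $e\in F$, let $Z\subseteq G$ be small, and let
$\varepsilon>0$. There is a non-negative $\mu\in A$ with finite support $T$ such
that $\norm\mu=\norm x$ and
\begin{itemize}
\item[(i)] the sets $Ft$, $t\in T$, are pairwise disjoint and do not meet $Z$;
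\item[(ii)] $\abs{(\mu\odot\omega)(s)-\sigma(s)}\le\varepsilon$ for all $s\in F$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\phi_s(t)=\omega(st)/\omega(t)$ is bounded by $\omega(s)$. Partition
$G$ into finitely many pieces, on each of which every $\phi_s$ with $s\in F$
varies by at most $\varepsilon/\norm x$. Let $E_1,\dots,E_k$ be the pieces for
which $c_j=\langle x,\omega\one_{E_j}\rangle$ is positive. Then
$\sum_jc_j=\norm x$. No $E_j$ is small, because $x$ is uniform. We can therefore
choose successively
\[
t_j\in E_j\setminus F^{-1}(Z\cup Ft_1\cup\dots\cup Ft_{j-1}).
\]
Put $\mu=\sum_jc_j\,\omega(t_j)^{-1}\delta_{t_j}$. Then $\norm\mu=\norm x$, and
(i) holds. Since $x$ is positive, the remaining pieces contribute nothing to
$\sigma(s)=\langle x,\phi_s\omega\rangle$. Thus
\[
\sigma(s)=\sum_j\langle x,\phi_s\omega\one_{E_j}\rangle,\qquad
(\mu\odot\omega)(s)=\sum_jc_j\phi_s(t_j).
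\]
For $s\in F$ the $j$th terms differ by at most $c_j\varepsilon/\norm x$, which
gives (ii).
\end{proof}

\begin{theorem}[Weighted factorization]\label{th:factorization}
There is a family $\calL$ of $2^{2^\kappa}$ \wstar\ closed left ideals of $B$, all
contained in $U$, with the following properties.
\begin{itemize}
\item[(1)] If $y_1,\dots,y_k$ are taken from distinct members of $\calL$, then
$\norm{\sum_iy_i}=\sum_i\norm{y_i}$.
\item[(2)] Each $L\in\calL$ contains a sequence $(m_n)$ in $B_+$, with
$\norm{m_n}=\norm x$, such that for every sequence of functions $f_n$ with
$\abs{f_n}\le\sigma$ there is $h\in A^*$ satisfying
\[
m_n\odot h=f_n\qquad\text{for all }n\in\N .
\]
\end{itemize}
\end{theorem}
\noindent
For $\omega=\one$, simultaneous factorizations as in (2) are found in
\cite{Ne} and \cite{FNP}. The use of ultrafilters to reach the number
$2^{2^\kappa}$ follows Chou \cite{Ch}.

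\begin{proof}
Let $\Lambda$ be the set of pairs $(F,k)$, where $k\in\N$ and $F$ is a finite
subset of $G$ containing $e$. It is directed by the coordinatewise order. The set
$\Gamma=\kappa\times\N\times\Lambda$ has cardinality $\kappa$. Well-order it so
that each element has fewer than $\kappa$ predecessors.

For $\gamma=(\xi,n,F,k)\in\Gamma$ write $F_\gamma=F$. By transfinite induction,
choose $\mu_\gamma$ with support $T_\gamma$ as in Lemma~\ref{lem:separate}, with
$\varepsilon=1/k$ and with the small set
$Z=\bigcup_{\beta<\gamma}F_\beta T_\beta$. Then
\begin{equation}\label{eq:disjoint}
\text{the sets }F_\gamma t\ \ (\gamma\in\Gamma,\ t\in T_\gamma)
\text{ are pairwise disjoint.}
\end{equation}
Let $m_{\xi,n}$ be a \wstar\ cluster point of the net
$(\mu_{(\xi,n,F,k)})_{(F,k)\in\Lambda}$. It is positive, and
$\norm{m_{\xi,n}}=\norm x$ by \eqref{eq:pos}.

Let $D_\xi$ be the union of the sets $F_\gamma T_\gamma$ over all $\gamma$ with
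first coordinate $\xi$. These sets are pairwise disjoint. For $S\subseteq\kappa$
put $D_S=\bigcup_{\xi\in S}D_\xi$. If $f\in A^*$ vanishes on $D_\xi$, then
$(\mu_{(\xi,n,F,k)}\odot f)(s)=0$ as soon as $s\in F$. Hence
\begin{equation}\label{eq:carried}
m_{\xi,n}\odot f=0\qquad\text{whenever $f$ vanishes on }D_\xi .
\end{equation}

By Posp\'\i\v{s}il's theorem there are $2^{2^\kappa}$ ultrafilters $\calV$ on
$\kappa$ all of whose members have cardinality $\kappa$. For each of them, let
$L_\calV$ be the set of all $y\in B$ such that $y\odot f=0$ for every $f\in A^*$
that vanishes on some $D_S$ with $S\in\calV$. This is a \wstar\ closed left ideal.
A small set meets fewer than $\kappa$ of the sets $D_\xi$, so
$L_\calV\subseteq U$. By \eqref{eq:carried}, $L_\calV$ contains the \wstar\ limits
\[
m_n=\lim_{\xi\to\calV}m_{\xi,n}\qquad(n\in\N),
\]
which are positive and have norm $\norm x$. We take $\calL=\{L_\calV\}$.

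To prove (1), let $y_i\in L_{\calV_i}$ for distinct $\calV_1,\dots,\calV_k$, and
choose pairwise disjoint sets $S_i\in\calV_i$. Given $g_i\in A^*$ with
$\norm{g_i}\le1$, let $g$ agree with $g_i$ on $D_{S_i}$ and vanish elsewhere. Then
$\norm g\le1$ and $\langle y_i,g\rangle=\langle y_i,g_i\rangle$ for each $i$. This
gives the norm identity. It also shows that different ultrafilters give different
ideals.

To prove (2), write $f_n=\theta_n\sigma$ with $\abs{\theta_n}\le1$. Define
\[
h(st)=\theta_n(s)\,\omega(st)\qquad
\text{for }\gamma=(\xi,n,F,k),\ s\in F,\ t\in T_\gamma,
\]
and $h=0$ elsewhere. By \eqref{eq:disjoint} this is well defined, and
$\norm h\le1$. For $\gamma$ as above and $s\in F$ we have
\[
(\mu_\gamma\odot h)(s)=\theta_n(s)\,(\mu_\gamma\odot\omega)(s),
\]
which differs from $f_n(s)$ by at most $1/k$. It follows that
$m_{\xi,n}\odot h=f_n$ for all $\xi$ and $n$. Passing to the limit along $\calV$
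gives $m_n\odot h=f_n$.
\end{proof}

\section{Proof of the Main Theorem --- discrete case}\label{sec:discrete}

\begin{proposition}\label{prop:main}
Let $u\in U_+$ be a non-zero idempotent with $uBu=\C u$. Let $\calL$ be the family
given by Theorem~\ref{th:factorization} for $x=u$. Then every $L\in\calL$ contains
a non-zero absolute zero divisor.
\end{proposition}

\begin{proof}
Put $\sigma=u\odot\omega$, and let $(m_n)$ be the sequence in $L$ from
Theorem~\ref{th:factorization}. The left ideal
\[
V=Bu=\{v\in B:vu=v\}
\]
is \wstar\ closed by \eqref{eq:cont}. By Lemma~\ref{lem:annihilate} it suffices to
find a non-zero $y\in J_u\cap L$ with $yV=\{0\}$.

For $z\in V$ we have $um_nz\in uBu$, so $um_nz=\lambda_n(z)\,u$ for a linear
functional $\lambda_n$ on $V$. Taking norms gives
$\abs{\lambda_n(z)}\le\norm{m_n}\norm z=\norm u\norm z$. Since $v=vu$ for
$v\in V$, we obtain
\begin{equation}\label{eq:rankone}
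vm_nz=\lambda_n(z)\,v\qquad(v,z\in V,\ n\in\N).
\end{equation}
Note also that $vm_n\in J_u\cap L$ for all $v\in V$.

\smallskip\noindent\textit{Case I: $V$ is finite-dimensional.}
There are scalars $c_n$, finitely many but not all of them non-zero or, more
precisely, a non-zero finitely supported sequence $(c_n)$, with $\abs{c_n}\le1$ and
$\sum_nc_n\lambda_n=0$. Put $y=\sum_nc_n\,um_n$. Then $yV=\{0\}$ by
\eqref{eq:rankone}. Choose $h$ with $m_n\odot h=\overline{c_n}\,\sigma$ for all
$n$. Since $\langle u,\sigma\rangle=\langle u^2,\omega\rangle=\norm u$, we get
\[
\langle y,h\rangle=\sum_nc_n\langle u,m_n\odot h\rangle
=\norm u\sum_n\abs{c_n}^2>0 .
\]
Thus $y\ne0$.

\smallskip\noindent\textit{Case II: $V$ is infinite-dimensional.}
By Riesz's lemma there are unit vectors $v_n\in V$ with mutual distances at least
$1/2$. Let $\calU$ be a free ultrafilter on $\N$, let $v\in V$ be the \wstar\ limit
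of $(v_n)$ along $\calU$, and put $w_n=v_n-v$. Then $(w_n)$ is a bounded sequence
in $V$ that tends \wstar\ to $0$ along $\calU$. Moreover $\norm{w_n}\ge1/4$ for all
but at most one $n$. Consider the \wstar\ limit
\[
y=\lim_{n\to\calU}w_nm_n\ \in J_u\cap L .
\]
For $z\in V$, \eqref{eq:cont} and \eqref{eq:rankone} give
$yz=\lim_{n\to\calU}\lambda_n(z)\,w_n$. This limit is $0$, because the numbers
$\lambda_n(z)$ are bounded.

It remains to see that $y\ne0$. Choose $g_n\in A^*$ with $\norm{g_n}\le1$ and
$\langle w_n,g_n\rangle\ge\norm{w_n}/2$. By \eqref{eq:pos} we have
$\abs{u\odot g_n}\le\sigma$. So there is $h\in A^*$ with $m_n\odot h=u\odot g_n$
for all $n$. Then
\[
\langle w_nm_n,h\rangle=\langle w_n,u\odot g_n\rangle
=\langle w_nu,g_n\rangle=\langle w_n,g_n\rangle ,
\]
and therefore $\langle y,h\rangle\ge1/8$.
\end{proof}

\begin{theorem}\label{th:discrete}
Let $G$ be an infinite discrete group and $\omega$ a weight on $G$. Then
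$\ell^1(G,\omega)^{**}$ contains $2^{2^\kappa}$ absolute zero divisors that form an
isometric $\ell^1$-basis of their closed span.
\end{theorem}
\noindent
Absolute zero divisors lie in the radical, which is closed. So this is the Main
Theorem for discrete groups.

\begin{proof}
By part (1) of Theorem~\ref{th:factorization}, it is enough to find a non-zero
$x\in U_+$ such that every member of the associated family $\calL$ contains a
non-zero absolute zero divisor.

If $U_+$ contains a non-zero idempotent $u$ with $uBu=\C u$, take $x=u$ and apply
Proposition~\ref{prop:main}. If it does not, take any non-zero $x\in U_+$. Each
$L\in\calL$ is contained in $U$ and contains the non-zero positive element $m_1$.
The second alternative of Lemma~\ref{lem:cone} is now excluded for $L$, so the
first one holds.
\end{proof}

\section{Proof of the Main Theorem --- non-discrete case}\label{sec:nondiscrete}

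Here the annihilator argument of \cite{CY} and \cite{Gr} is not affected by the
weight. We give it for completeness.

\begin{proposition}\label{prop:nondiscrete}
Let $G$ be a non-discrete locally compact group and $B=L^1(G,\omega)^{**}$. Then
$N=\{n\in B:Bn=\{0\}\}$ is a non-zero ideal with square zero.
\end{proposition}

\begin{proof}
Clearly $N$ is an ideal and $N^2=\{0\}$. Put $A=L^1(G,\omega)$, and let $X$ be the
subspace of continuous functions in $A^*=L^\infty(G,1/\omega)$. For $f\in A^*$ and
$a\in A$, the functional $f\cdot a$ is given by the function
$t\mapsto\langle f,a*\delta_t\rangle$, which is continuous. So every $n\in B$ that
annihilates $X$ satisfies $n\odot f=0$ for all $f$, and hence belongs to $N$. By
the Hahn--Banach theorem it suffices to show that $X$ is not dense.

We first recall why $G$ has a nowhere dense compact set $K$ of positive Haar
measure. Choose compact symmetric neighbourhoods $W_j$ of $e$ with
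$W_{j+1}^2\subseteq W_j$ and with measures tending to $0$. Their intersection $H$
is a compact subgroup of measure $0$. By compactness there is a countable set
$E\subseteq W_1$ with $W_1\subseteq EW_j$ for all $j$, and then
$W_1\subseteq\overline{EH}$. Since $EH$ is null, we may take for $K$ any compact
subset of $W_1\setminus EH$ of positive measure.

Let $g\in X$ and $d=\norm{\omega\one_K-g}$. Then $\abs g\le d\omega$ on the dense
open set $G\setminus K$, and hence everywhere. Thus
$1=\norm{\omega\one_K}\le2d$, and $X$ is not dense.
\end{proof}

Together with Theorem~\ref{th:discrete}, this proves the Main Theorem.

\section{Separation on two sides and the two radicals}\label{sec:two}

In the last two sections $G$ is discrete and $B=\ell^1(G)^{**}$. The second Arens
product is given by
\begin{equation}\label{eq:diamond}
\langle m\Diamond n,f\rangle
=\bigl\langle n,\ t\mapsto\langle m,f(\,\cdot\,t)\rangle\bigr\rangle .
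\end{equation}
A non-trivial group is \emph{ICC} if all its conjugacy classes other than $\{e\}$
are infinite. In such a group, translates can be separated on both sides at once.
Elements of this kind were used for another purpose, under the name of switching
elements, in \cite{FHTV}.

\begin{lemma}\label{lem:icc}
Let $Q$ be an ICC group, $F\subseteq Q$ finite, and $Z\subseteq Q$ with
$\abs Z<\abs Q$. There is $s\in Q$ such that $FsF\cap Z=\emptyset$ and such that,
for $a,a',t,t'\in F$, the equality $ast=a'st'$ implies $t=t'$.
\end{lemma}

\begin{proof}
For $t\ne t'$, the equality says that $s$ conjugates $tt'^{-1}$ to $a^{-1}a'$. So
the elements $s$ that violate the second condition form a finite union $N$ of
cosets of centralizers, each of infinite index. We claim that $E=Q\setminus N$ has
cardinality $\abs Q$. Otherwise there is $g\notin EE^{-1}$. Then
$E\cap gE=\emptyset$, and so $Q=N\cup gN$. But by Neumann's lemma \cite{Nn}, no
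group is a finite union of cosets of subgroups of infinite index. Now take any
$s\in E\setminus F^{-1}ZF^{-1}$.
\end{proof}

\begin{theorem}\label{th:two}
If $G$ has an ICC quotient, then neither of the radicals of $\ell^1(G)^{**}$ for
the two Arens products contains the other.
\end{theorem}
\noindent
This applies to $\mathbb F_2$, and to every finitely generated group that is not
virtually nilpotent, since such groups have ICC quotients \cite{DM,Mc}. For abelian
groups the two products are opposite to each other, so the radicals agree.

\begin{proof}
Let $\pi\colon G\to Q$ be a homomorphism onto an ICC group. Well-order the finite
subsets $F$ of $Q$ so that each has fewer than $\abs Q$ predecessors. We construct
$\varphi\colon Q\to\{0,1\}$ and elements $s_F,s'_F\in Q$ such that $\varphi(e)=1$
and
\begin{equation}\label{eq:self}
\varphi(as_Ft)=\varphi(t),\qquad\varphi(as'_Ft)=0\qquad(a,t\in F).
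\end{equation}
Start with $\varphi(e)=1$. At step $F$, first extend $\varphi$ by $0$ to those
points of $F$ where it is still undefined. Choose $s_F$ by Lemma~\ref{lem:icc},
with $Z$ the current domain of $\varphi$, and define $\varphi$ on $Fs_FF$ by
\eqref{eq:self}. Then choose $s'_F$ in the same way for the enlarged domain, and
put $\varphi=0$ on $Fs'_FF$. Each step adds finitely many points, so the lemma
remains applicable. At the end $\varphi$ is defined everywhere.

Put $f=\varphi\circ\pi$. Lift $s_F$ and $s'_F$ to $G$, and let $p$ and $q$ be
\wstar\ cluster points of the two corresponding nets of point masses, with the sets
$F$ directed by inclusion. By \eqref{eq:self},
\[
(p-q)\odot f(\,\cdot\,t)=f(t)\,\one\qquad(t\in G).
\]
Let $u$ be as in Corollary~\ref{cor:unweighted}, and put $r=u(p-q)$. Since
$\langle p-q,\one\rangle=0$, the element $r$ lies in the radical for the first
product. On the other hand, $\langle r,f(\,\cdot\,t)\rangle=f(t)$ for all $t\in G$.
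So $\langle r,f\rangle=1$, and \eqref{eq:diamond} gives
$\langle r\Diamond n,f\rangle=\langle n,f\rangle$ for all $n\in B$. Thus every
$\Diamond$-power of $r$ takes the value $1$ at $f$. Hence $r$ is not
quasinilpotent for $\Diamond$, and does not lie in the second radical.

Inversion in $G$ induces a linear involution of $B$ that is an anti-isomorphism
between the two products. It interchanges the two radicals, so the opposite
inclusion fails as well.
\end{proof}

\section{Separation in the centre and non-nilpotent elements}\label{sec:nonnil}

\begin{lemma}\label{lem:digits}
Every infinite abelian group contains elements $t_j$, $j\in\N$, for which there are
integers $M_j\ge2$ with the following properties.
\begin{itemize}
\item[(i)] The products $\prod_jt_j^{d_j}$, where $0\le d_j<M_j$ and almost all
$d_j$ are $0$, are pairwise distinct.
\item[(ii)] For each $j$, either $M_j>j$ or $t_j^{M_j}=e$.
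\end{itemize}
\end{lemma}

\begin{proof}
If there is an element $t$ of infinite order, take $t_j=t^{j!}$ and $M_j=j+1$.
Suppose next that the group is torsion with unbounded orders. Let $H$ be the finite
group generated by $t_1,\dots,t_{j-1}$, and choose $t_j$ of order greater than
$j\abs H$. Then $t_j^d\notin H$ for $1\le d\le j$, and again we take $M_j=j+1$.
Finally, a group of bounded exponent is a direct sum of finite cyclic groups by
Pr\"ufer's theorem. In that case let the $t_j$ generate distinct non-trivial
summands, and let $M_j$ be their orders.
\end{proof}

\begin{theorem}\label{th:nonnil}
If the centre of $G$ is infinite, then $\rad\ell^1(G)^{**}$ contains nilpotent
elements of every index, and also elements that are not nilpotent.
\end{theorem}
\noindent
For $G=\bigoplus_1^\infty\Z$ this is due to White \cite{W1}, who used an invariant
mean on each summand. Below, long separated progressions play the part of the
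summands.

\begin{proof}
Choose central elements $t_j$ and integers $M_j$ by Lemma~\ref{lem:digits}, and put
\[
\nu_j=\frac1{M_j}\sum_{d=0}^{M_j-1}\delta_{t_j^d},\qquad\text{so that}\quad
\norm{(\delta_e-\delta_{t_j})*\nu_j}\le\frac2j .
\]
Let $P_1,P_2,\dots$ be pairwise disjoint infinite subsets of $\N$. For $l\in P_i$
define the convolution product
\[
a_l=\delta_{t_{2l+1}}*(\delta_e-\delta_{t_{2l}})*
\prod_{j\in P_i,\ j<l}\nu_{2j}.
\]
Let $r_i$ be the \wstar\ limit of $(a_l)_{l\in P_i}$ along a free ultrafilter on
$P_i$. Then $\norm{r_i}\le2$.

If $j<l$ both lie in $P_i$, then $a_j*a_l$ has the factor
$(\delta_e-\delta_{t_{2j}})*\nu_{2j}$, so $\norm{a_j*a_l}\le2/j$. Hence
$\norm{a_jr_i}\le2/j$ for $j\in P_i$. The element $a_j$ is central in $\ell^1(G)$,
and therefore in $B$ by \eqref{eq:cont}. So for $b\in B$,
\[
\norm{a_jbr_i}=\norm{ba_jr_i}\le2\norm b/j\qquad(j\in P_i).
\]
Taking the limit in $j$ gives $r_ibr_i=0$. Thus each $r_i$ is an absolute zero
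divisor. In particular, a product of the $r_i$ vanishes if some factor is repeated.

Define $f\in\ell^\infty(G)$ on the products in Lemma~\ref{lem:digits}\,(i) by
\[
f\Bigl(\prod_jt_j^{d_j}\Bigr)=\prod_{l\in\N,\ d_{2l+1}\ne0}(-1)^{d_{2l}},
\]
and put $f=0$ elsewhere. Let $i_1,\dots,i_k$ be distinct, and let
$l_\iota\in P_{i_\iota}$ for $1\le\iota\le k$. The factors of
$a_{l_1}*\dots*a_{l_k}$ involve disjoint sets of indices $j$. On the support of
this product, the odd indices with $d_j\ne0$ are exactly the numbers $2l_\iota+1$.
So $f$ agrees there with the sign of the product, and
$\langle a_{l_1}*\dots*a_{l_k},f\rangle=2^k$. Taking the limits in
$l_k,\dots,l_1$, in this order, gives
\[
\langle r_{i_1}\cdots r_{i_k},f\rangle=2^k .
\]
It follows that $r=r_1+\dots+r_k$ satisfies $r^{k+1}=0$ and
$\langle r^k,f\rangle=k!\,2^k\ne0$. Likewise, every power of $\sum_i2^{-i}r_i$
takes a positive value at $f$. All these elements lie in the radical.
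\end{proof}

\begin{FRems}
(a) In Sections~\ref{sec:cones}--\ref{sec:discrete} the group structure is used
only through cancellation. Left cancellation makes the set excluded in
Lemma~\ref{lem:separate} small. Right cancellation makes $h$ well defined in
Theorem~\ref{th:factorization}. So Theorem~\ref{th:discrete} holds for every weight
on every infinite cancellative monoid, for instance on a free monoid.

(b) Theorem~\ref{th:nonnil} does not extend to all weights. If $\ell^1(G,\omega)$
is semisimple and Arens regular, the radical of its second dual has square zero;
see \cite{DL} and the introduction of \cite{W1}.

(c) Among finitely generated groups, Theorem~\ref{th:two} says nothing about the
virtually nilpotent ones. We do not know whether the two radicals agree for the
integer Heisenberg group.
\end{FRems}

\end{document}
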